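\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ell}{\mathrm{Ell}}

\title{A Direct Proof of Rational Tracial Rank One for Limits of
Subhomogeneous $C^*$-algebras with Hausdorff Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
H.~Lin proved that a unital simple inductive limit of generalized dimension
drop algebras has tracial rank at most one after tensoring with the universal
UHF-algebra, and he deduced a classification of these limits. We give a short
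proof of the tracial rank theorem. The approximating interval algebra is
written down from a partition of unity and is moved into place by strict
comparison. No inductive system is constructed, and neither Gong's
decomposition theorem nor any $K$-theory is used. The proof works for every
infinite dimensional UHF-algebra and for all unital separable subhomogeneous
building blocks with Hausdorff spectrum, of any dimension.
\end{abstract}

\section{Introduction}

AH-algebras are the inductive limits of direct sums of corners
$PC(X,M_k)P$ of matrix algebras over compact metric spaces. The unital simple
ones with no dimension growth were classified by Elliott, Gong and Li
(\cite{EGL}), on the basis of Gong's decomposition theorem (\cite{G}). If the
fibres are allowed to drop to smaller matrix algebras, new simple limits
appear, among them the Jiang--Su algebra $\cZ$ (\cite{JS}). In \cite{L}, Lin
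treated both kinds of limits at once by means of the following building
blocks.

\begin{df}\label{Ddrop}
Let $X_1,\dots,X_n$ be disjoint compact subsets of a compact metric space $X$,
and let $B_1,\dots,B_n$ be unital $C^*$-subalgebras of $M_k$, each isomorphic
to a full matrix algebra. Put
$$
\bar D=\{f\in C(X,M_k): f(X_j)\subset B_j,\ 1\le j\le n\}.
$$
A \emph{generalized dimension drop algebra} is a finite direct sum of algebras
$P\bar DP$, where $P\in\bar D$ is a projection. An inductive limit of such
algebras has \emph{no dimension growth} if the spaces $X$ can be chosen with
uniformly bounded dimension.
\end{df}

In \cite{L}, the spaces are also required to be finite dimensional and to
satisfy a local condition called property (A). We need neither assumption. The
following are Theorems 1.3 and 1.4 of \cite{L}, where $\Ell$ denotes the
Elliott invariant. (The provisos on weak unperforation and on infinite
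dimension are necessary; see \ref{Rprov}.)

\begin{thm}\label{MT1}
Suppose that $A$ and $B$ are unital and simple, and that each is an inductive
limit of generalized dimension drop algebras. If $\Ell(A)\cong\Ell(B)$, then
$A\otimes\cZ\cong B\otimes\cZ$. The converse holds if $K_0(A)$ and $K_0(B)$
are weakly unperforated. In all cases, $A\otimes\cZ\cong B\otimes\cZ$ if and
only if $\Ell(A\otimes\cZ)\cong\Ell(B\otimes\cZ)$.
\end{thm}

\begin{thm}\label{MT2}
If, in addition, $A$ and $B$ are infinite dimensional and have no dimension
growth, then $A\cong B$ if and only if $\Ell(A)\cong\Ell(B)$.
\end{thm}

The work in \cite{L} consists in proving that $TR(A\otimes Q)\le 1$, where $Q$
is the universal UHF-algebra (Theorem 5.1 there). The two theorems then follow
from the earlier classification theorem of \cite{Linv} and from Winter's
$\cZ$-stability theorem. We keep this last deduction. What we replace is the
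proof of the tracial rank theorem, which is Theorem \ref{MT3} below.

Lin's proof has three stages. The dimension drops are removed one point at a
time, using asymptotic unitary equivalence, a homotopy lemma and an infinite
intertwining. A further intertwining exhibits $A\otimes Q$ as an AH-algebra
with very slow dimension growth. Finally, Gong's theorem provides the interval
algebras. Other routes are now available, but they also pass through long
theorems. The trivialization theorem of Dadarlat and Winter (\cite{DW}) can
replace the first stage, and for bounded dimension one may then quote the
classification of locally AH-algebras in \cite{Lloc}. Theorems \ref{MT1} and
\ref{MT2} also follow from the classification of $\cZ$-stable locally
ASH-algebras (\cite{EGLN}, \cite{GLN}). The recent one-dimensional
approximations of \cite{Less} and \cite{ELNW} hold much more generally, but
they cut down by positive elements, whereas tracial rank requires a
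projection.

The proof given here is direct. Apart from textbook facts, it uses only that
$A\otimes U$ has strict comparison by traces when $U$ is a UHF-algebra. The
idea is as follows. Cover the spectrum $X$ of a building block $D\subset A$ by
a chain of small open sets, with a partition of unity
$\lambda_1,\dots,\lambda_n$. Over each $x\in X$, cut $[0,1]$ into consecutive
pieces of lengths $\lambda_1(x),\dots,\lambda_n(x)$. In
$C(X\times[0,1])\subset D\otimes U$ this gives orthogonal elements $h_i$,
supported on the $i$-th piece, and an element $b$ which equals $i$ on the
$i$-th piece, except on a set of small measure. The interval algebra is a
matrix algebra over $C^*(b)$. After a slight cut-down, the part of it near the
point $i$ is smaller than the support of $h_i$ in every trace. So it can be
moved under $h_i$, where the given elements of $D$ are almost constant. The sum
of these $n$ moves is the required partial isometry.

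The plan of moving a tracially large interval underneath a discrete path, by a
partition of unity and strict comparison, is due to Strung and Winter
(\cite{SW}), and theirs is the closest earlier argument. They allow certain
non-Hausdorff spectra, but need finitely many extremal traces. Winter's
related criterion (Theorem 2.2 of \cite{Wcp}) allows any trace space, but
assumes finite nuclear dimension and takes suitable maps to and from interval
algebras as given. Formula (\ref{vi}) below also occurs in the proof of
Proposition 2.1 of \cite{Wcp}. The use of a UHF fibre to make a partition of
unity orthogonal appears in \cite{TW}, and $b$ is in the spirit of Thomsen's
eigenvalue functions (\cite{Th}). Our contribution is to obtain both the path
and the interval from a single slicing of $X\times[0,1]$. The trace estimate is
then made over each point of $X$, so it holds for all traces at once. It gives
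an exact partial isometry of trace close to one, so the perturbation and
exhaustion arguments of \cite{SW} and \cite{Wcp} are not needed.

\section{Preliminaries}

\begin{NN}\label{NH}
Let $\cH$ be the class of unital separable subhomogeneous $C^*$-algebras with
Hausdorff spectrum. It is closed under passing to non-zero quotients and under
tensoring with $M_m$. Let $D\in\cH$ have spectrum $X$, which is a compact
metrizable space. For $x\in X$, let $\pi_x:D\to D_x$ be the corresponding
quotient map onto a full matrix algebra, and write $d(x)=\pi_x(d)$. The
function $x\mapsto\|d(x)\|$ is continuous with maximum $\|d\|$, and the center
of $D$ is $C(X)$ (see Section 4.4 of \cite{P}).

Generalized dimension drop algebras belong to $\cH$. Indeed, $C(X)P$ is
central in $P\bar DP$, so every irreducible representation factors through the
evaluation at some point $x$. The image of this evaluation is $P(x)B_jP(x)$ or
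$P(x)M_kP(x)$, which is a full matrix algebra or zero. Hence the spectrum is
the compact space $\{x\in X:P(x)\ne0\}$.
\end{NN}

\begin{NN}\label{NU}
Throughout, $U$ is an infinite dimensional UHF-algebra with tracial state
${\rm tr}$. Write $U=\bigotimes_{j\ge1}M_{n_j}$ with $n_j\ge2$. We need three
simple facts.
\begin{enumerate}
\item $U=U_1\otimes U_2$, where $U_1$ and $U_2$ are infinite dimensional
UHF-algebras.
\item $U$ contains a unital copy of $C([0,1])$ on which ${\rm tr}$ is Lebesgue
measure. It is generated by
$\sum_j(n_1\cdots n_j)^{-1}{\rm diag}(0,1,\dots,n_j-1)$, where the $j$-th term
lies in the $j$-th factor.
\item For $r\ge1$ and $0<\ep<1$, $U$ contains a copy of $M_r$ whose unit has
trace in $(1-\ep,1)$. To see this, take a unital $M_N\subset U$ with
$N>r/\ep$, and embed $M_r$ in $M_N$ with multiplicity $m$, where
$N-r\le mr<N$.
\end{enumerate}
We write $A_U=A\otimes U$ and identify $A$ with $A\otimes1$. If $A$ is unital,
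every tracial state of $A_U$ is the product of a tracial state of $A$ with
${\rm tr}$.
\end{NN}

\begin{NN}\label{Ncomp}
Let $A$ be a unital simple amenable $C^*$-algebra whose tracial state space
$T(A)$ is not empty. For $\tau\in T(A_U)$ and $a\in(A_U)_+$, put
$d_\tau(a)=\lim_{m}\tau(a^{1/m})$. If $a\ne0$, then $\min_\tau\tau(a)>0$, by
simplicity and the compactness of $T(A_U)$.

The algebra $A_U$ has \emph{strict comparison}: if $a,c\in(A_U)_+$ and
$d_\tau(a)<d_\tau(c)$ for all $\tau\in T(A_U)$, then $a=\lim_m z_m^*cz_m$ for
some $z_m\in A_U$. This is Theorem 5.2 of R{\o}rdam's paper \cite{R1},
together with the fact that the normalized lower semicontinuous dimension
functions on a unital exact $C^*$-algebra are the $d_\tau$ (\cite{BH},
\cite{H}). We use it in the following form.
\end{NN}

\begin{lem}\label{Lcomp}
Let $A$ be as in \ref{Ncomp}, and let $a,a',c\in(A_U)_+$. Suppose that $a'a=a$
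and that $d_\tau(a')<d_\tau(c)$ for all $\tau\in T(A_U)$. Then $a=w^*w$ for
some $w\in\overline{cA_U}$.
\end{lem}

\begin{proof}
By strict comparison and Lemma 2.2 of \cite{KR}, $(a'-1/2)_+=z^*cz$ for some
$z\in A_U$. Since $(a'-1/2)_+a^{1/2}=a^{1/2}/2$, we may take
$w=\sqrt2\,c^{1/2}za^{1/2}$.
\end{proof}

\begin{df}\label{DTR}
Let $\cI$ be the class of finite direct sums of algebras $C(J,M_r)$, where $J$
is a compact interval or a point. A unital simple $C^*$-algebra $B$ satisfies
$TR(B)\le1$ if, given a finite subset $\cF\subset B$, $\ep>0$ and
$a\in B_+\setminus\{0\}$, one can find a $C^*$-subalgebra $C\in\cI$ of $B$,
with unit $p$, such that
\begin{enumerate}
\item $\|pf-fp\|<\ep$ for all $f\in\cF$,
\item ${\rm dist}(pfp,C)<\ep$ for all $f\in\cF$, and
\item $1-p$ is equivalent to a projection in $\overline{aBa}$.
\end{enumerate}
The definition in \cite{L} permits all finite CW complexes of dimension at
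most one, so it is implied by this one.
\end{df}

\begin{NN}\label{NEll}
For $A$ as in \ref{Ncomp}, the Elliott invariant is
$$
\Ell(A)=(K_0(A),K_0(A)_+,[1_A],K_1(A),T(A),r_A),
$$
where $r_A$ is the pairing of traces with $K_0(A)$. The embedding
$A\to A\otimes\cZ$ identifies the $K$-groups, the classes of the units, the
traces and the pairings (\cite{JS}). A non-zero element of $K_0(A\otimes\cZ)$
is positive exactly when it is strictly positive on every trace (Section 4 of
\cite{R2}). So $\Ell(A)$ determines $\Ell(A\otimes\cZ)$. The two are
isomorphic if and only if $K_0(A)$ is weakly unperforated (Theorem 1 of
\cite{GJS}).
\end{NN}

As in \cite{L}, the next theorem serves only to pass from Theorem \ref{MT3} to
Theorem \ref{MT1}.

\begin{thm}[Corollary 11.9 of \cite{Linv}]\label{Tclass}
Let $A$ and $B$ be unital separable simple amenable $C^*$-algebras satisfying
the UCT. Suppose that $TR(A\otimes U)\le1$ and $TR(B\otimes U)\le1$ for all
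UHF-algebras $U$ of infinite type. If
$\Ell(A\otimes\cZ)\cong\Ell(B\otimes\cZ)$, then
$A\otimes\cZ\cong B\otimes\cZ$.
\end{thm}

\section{Charts and partitions of unity}

In this section $D\in\cH$ has spectrum $X$, $\cF$ is a finite family of
elements of $D$, and $\ep>0$.

\begin{df}\label{Dchart}
An \emph{$(\cF,\ep)$-chart} $(V,s,\sigma)$ consists of a non-empty open set
$V\subset X$, a linear map $s:M_k\to D$ (for some $k\ge1$) and a map
$\sigma:\cF\to M_k$ such that, for every $y\in V$,
\begin{enumerate}
\item $\pi_y\circ s:M_k\to D_y$ is a unital homomorphism, and
\item $\|f(y)-s(\sigma(f))(y)\|<\ep$ for all $f\in\cF$.
\end{enumerate}
\end{df}

\begin{lem}\label{Lchart}
Every $x\in X$ lies in the open set of some $(\cF,\ep)$-chart.
\end{lem}

\begin{proof}
Identify $D_x$ with $M_k$ and put $\sigma(f)=f(x)$. By continuity of the norm,
$D_x$ is the inductive limit of the quotients $D|_K$, as $K$ runs through a
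decreasing base of closed neighborhoods of $x$. Matrix units lift to a finite
stage of such a limit ($M_k$ is semiprojective, see \cite{B}). So for some $K$
there is a homomorphism $M_k\to D|_K$ whose value at $x$ is the identity map.
Lift it to a linear map $s:M_k\to D$. The elements $1-s(1)$ and
$f-s(\sigma(f))$, $f\in\cF$, vanish at $x$. Hence they have norm less than
$\min\{1,\ep\}$ at all points $y$ of an open neighborhood $V\subset K$ of $x$.
As $1-s(1)(y)$ is a projection, it is zero.
\end{proof}

The next lemma is all that is needed to deal with the dimension drops.

\begin{lem}\label{Lchain}
Let $(V_i,s_i,\sigma_i)$, $1\le i\le n$, be $(\cF,\ep)$-charts, with matrix
sizes $k_i$, such that $V_i\cap V_{i+1}\ne\emptyset$ for $i<n$. Then there are
an integer $r$ and unital homomorphisms $\rho_i:M_{k_i}\to M_r$ such that
$$
\|\rho_i(\sigma_i(f))-\rho_{i+1}(\sigma_{i+1}(f))\|<2\ep
\quad\text{for all } f\in\cF \text{ and } i<n.
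$$
\end{lem}

\begin{proof}
Pick $y_i\in V_i\cap V_{i+1}$. Let $r$ be a common multiple of $k_1$ and the
sizes of the matrix algebras $D_{y_i}$, and choose any unital $\rho_1$.
Suppose that $\rho_i$ has been chosen. All unital homomorphisms
$M_{k_i}\to M_r$ are unitarily equivalent, so there is a unital homomorphism
$\kappa:D_{y_i}\to M_r$ with $\kappa\circ\pi_{y_i}\circ s_i=\rho_i$. Put
$\rho_{i+1}=\kappa\circ\pi_{y_i}\circ s_{i+1}$. Then both
$\rho_i(\sigma_i(f))$ and $\rho_{i+1}(\sigma_{i+1}(f))$ are at distance less
than $\ep$ from $\kappa(f(y_i))$.
\end{proof}

\begin{lem}\label{Lslice}
Let $\lambda_1,\dots,\lambda_n\in C(X)_+$ have sum $1$, and let $\dt>0$. There
are $h_1,\dots,h_n,b\in C(X\times[0,1])_+$ such that
\begin{enumerate}
\item $h_ih_j=0$ for $i\ne j$, and $h_i(x,t)=0$ whenever $\lambda_i(x)=0$;
\item the range $J$ of $b$ is a compact interval or a point, and
$J\subset[1,n]$;
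\item for every $x\in X$ and every $i$,
$$
{\rm Leb}\{t:h_i(x,t)>0\}=\lambda_i(x),\qquad
{\rm Leb}\{t:|b(x,t)-i|<1\}\le\lambda_i(x)+\dt.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Lambda_0=0$ and $\Lambda_i=\lambda_1+\dots+\lambda_i$. Define
\begin{align*}
h_i(x,t)&=(t-\Lambda_{i-1}(x))_+\,(\Lambda_i(x)-t)_+,\\
b(x,t)&=1+\sum_{j=1}^{n-1}\min\{1,\ \dt^{-1}(t-\Lambda_j(x))_+\}.
\end{align*}
Then $h_i(x,t)>0$ exactly when $\Lambda_{i-1}(x)<t<\Lambda_i(x)$. This gives
(1) and the first half of (3). Since $b(x,0)=1$, the compact set $J$ is a
union of intervals containing $1$, which gives (2). Finally, $b(x,t)\le i-1$
if $t<\Lambda_{i-1}(x)$, and $b(x,t)\ge i+1$ if $t>\Lambda_i(x)+\dt$. This
gives the second half of (3).
\end{proof}

\section{Approximate intertwiners}

\begin{lem}\label{Lmain}
Let $A$ be a unital simple amenable $C^*$-algebra with $T(A)\ne\emptyset$. Let
$D\in\cH$ be a $C^*$-subalgebra of $A$ with unit $q$ (possibly $q\ne1_A$), let
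$\cF$ be a finite family in $D$, and let $0<\ep<1$. Then there are a
$C^*$-subalgebra $C\in\cI$ of $qA_Uq$, a map $\gamma:\cF\to C$ and an element
$v\in qA_Uq$ such that
$$
v^*v=1_C,\qquad \|fv-v\gamma(f)\|\le3\ep
\qquad\text{and}\qquad \tau(1_C)\ge(1-\ep)\tau(q)
$$
for all $f\in\cF$ and all $\tau\in T(A_U)$.
\end{lem}

\begin{proof}
\emph{Step 1: a chain of charts.}
By \ref{Lchart}, finitely many $(\cF,\ep)$-charts cover the spectrum $X$ of
$D$. Form a graph by joining two charts when their open sets meet. Its
components partition $X$ into clopen sets, and so give central projections
$q_1,\dots,q_l$ of $D$ with sum $q$. The charts of the $j$-th component, cut
down by $q_j$, are charts for the family $(fq_j)_{f\in\cF}$ in $Dq_j$. Data
$C$, $\gamma$, $v$ for these $l$ families lie in the orthogonal corners
$q_jA_Uq_j$, and their direct sum satisfies the lemma for $\cF$. So we may
assume that the graph is connected.

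Following a walk which visits every vertex, list the charts, with repetitions,
as $(V_i,s_i,\sigma_i)$, $1\le i\le n$, so that
$V_i\cap V_{i+1}\ne\emptyset$. Take $r$ and $\rho_i:M_{k_i}\to M_r$ from
\ref{Lchain}. Choose $\lambda_i\in C(X)_+$ with sum $1$ and with
$\{x:\lambda_i(x)>0\}=V_i$. In particular, each $\lambda_i$ is a non-zero
positive element of $A$.

\medskip
\emph{Step 2: the interval algebra.}
By \ref{NU}, write $U=U_1\otimes U_2$, where $C([0,1])\subset U_1$ carries
Lebesgue measure and the unit of $M_r\subset U_2$ has trace
$\theta\in(1-\ep,1)$. Thus
$$
C(X\times[0,1])\subset D\otimes C([0,1])\subset qA_Uq,
$$
and these algebras commute with $q\otimes1\otimes M_r$, which we identify with
$M_r$. Apply \ref{Lslice} with
$$
\dt=(1-\theta)\min\{\tau(\lambda_i):\tau\in T(A_U),\ 1\le i\le n\}>0
$$
to obtain $h_1,\dots,h_n$ and $b$. Put
$$
C=C^*(b)\otimes M_r\cong C(J,M_r).
$$
Then $\tau(1_C)=\theta\tau(q)\ge(1-\ep)\tau(q)$ for all $\tau\in T(A_U)$.

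Choose $\phi_i,\psi_i\in C([1,n])_+$ such that $\sum_i\phi_i=1$,
$\psi_i\phi_i=\phi_i$, and $\psi_i$ vanishes outside $(i-1,i+1)$. Then
$g_i=\phi_i(b)1_C$ and $g_i'=\psi_i(b)1_C$ are central in $C$, with
$\sum_ig_i=1_C$ and $g_i'g_i=g_i$. On $C(X\times[0,1])$, each
$\tau\in T(A_U)$ is the product of Lebesgue measure with a measure on $X$ of
mass at most one. Integrating (3) of \ref{Lslice} over $X$, we get
\begin{equation}\label{key}
d_\tau(g_i')\le\theta(\tau(\lambda_i)+\dt)
<\theta\tau(\lambda_i)+\dt\le\tau(\lambda_i)=d_\tau(h_i).
\end{equation}

\medskip
\emph{Step 3: the partial isometry.}
Put $R_i=\overline{h_iA_U}\subset qA_U$. Then $DR_i\subset R_i$, and
$R_i^*R_j=0$ for $i\ne j$. For $\xi\in R_i$, $a,a'\in M_{k_i}$ and $f\in\cF$,
we have
\begin{gather}
s_i(aa')\xi=s_i(a)s_i(a')\xi,\qquad s_i(a^*)\xi=s_i(a)^*\xi,\qquad
s_i(1)\xi=\xi,\label{rep}\\
\xi^*z^*z\xi\le\ep^2\xi^*\xi,\qquad\text{where } z=f-s_i(\sigma_i(f)).
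\label{small}
\end{gather}
Indeed, for $\xi=h_i$ these are relations in $D\otimes C([0,1])$. They hold at
each point $(x,t)$ by \ref{Dchart}, because $h_i(x,t)=0$ for $x\notin V_i$.
They pass from $h_i$ to $h_iA_U$, and then to its closure.

Fix $i$, and let $\{e_{\alpha\beta}\}$ be the matrix units of $M_{k_i}$. The
element $c_i=h_is_i(e_{11})$ is positive, and
$c_i^{1/m}=h_i^{1/m}s_i(e_{11})$, as one also sees pointwise. By (\ref{rep}),
$a\mapsto\tau(h_i^{1/m}s_i(a))$ is a trace on $M_{k_i}$ with value
$\tau(h_i^{1/m})$ at $1$. Hence $d_\tau(c_i)=d_\tau(h_i)/k_i$. By (\ref{key}),
$$
d_\tau(g_i'\rho_i(e_{11}))=d_\tau(g_i')/k_i<d_\tau(c_i)
\quad\text{for all }\tau\in T(A_U).
$$
So \ref{Lcomp} gives $w_i\in\overline{c_iA_U}\subset R_i$ with
$w_i^*w_i=g_i\rho_i(e_{11})$. Note that $s_i(e_{11})w_i=w_i$. Define
\begin{equation}\label{vi}
v_i=\sum_{\alpha=1}^{k_i}s_i(e_{\alpha1})\,w_i\,\rho_i(e_{1\alpha})\in R_i.
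\end{equation}
Using (\ref{rep}), we find
\begin{gather*}
v_i^*v_i=\sum_\alpha\rho_i(e_{\alpha1})\,w_i^*w_i\,\rho_i(e_{1\alpha})=g_i,\\
s_i(e_{\alpha\beta})v_i=s_i(e_{\alpha1})\,w_i\,\rho_i(e_{1\beta})
=v_i\rho_i(e_{\alpha\beta}).
\end{gather*}
Thus $s_i(a)v_i=v_i\rho_i(a)$ for all $a\in M_{k_i}$. Put $v=\sum_iv_i$. Since
the $R_i$ are mutually orthogonal, $v^*v=\sum_ig_i=1_C$. As $qv=v$ and
$1_C\le q$, we have $v\in qA_Uq$.

\medskip
\emph{Step 4: the estimate.}
For $f\in\cF$, put $f_i=\rho_i(\sigma_i(f))\in M_r$ and
$\gamma(f)=\sum_ig_if_i\in C$. Since $s_i(\sigma_i(f))v_i=v_if_i$, we can write
$fv-v\gamma(f)=\sum_i\xi_i+\sum_i\zeta_i$, where
$$
\xi_i=(f-s_i(\sigma_i(f)))v_i\in R_i\quad\text{and}\quad
\zeta_i=v_i(f_i-\gamma(f))\in R_i.
$$
By (\ref{small}), $\xi_i^*\xi_i\le\ep^2g_i$. At a point of $J$ where
$\phi_i\ne0$, the value of $\gamma(f)$ is a convex combination of the $f_j$
with $|j-i|\le1$. By \ref{Lchain}, it lies within $2\ep$ of $f_i$. Therefore,
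in $C\cong C(J,M_r)$,
$$
\zeta_i^*\zeta_i=(f_i-\gamma(f))^*g_i(f_i-\gamma(f))\le4\ep^2g_i.
$$
By orthogonality,
$\|\sum_i\xi_i\|^2=\|\sum_i\xi_i^*\xi_i\|\le\ep^2$, and likewise
$\|\sum_i\zeta_i\|^2\le4\ep^2$. Hence $\|fv-v\gamma(f)\|\le3\ep$.
\end{proof}

\section{The main results}

\begin{thm}\label{MT3}
Let $A$ be a unital simple $C^*$-algebra. Suppose that every finite subset of
$A$ can be approximated arbitrarily well from a $C^*$-subalgebra $D\in\cH$
with $1_D=1_A$. Then $TR(A\otimes U)\le1$ for every infinite dimensional
UHF-algebra $U$.

In particular, this holds for every unital simple inductive limit of
generalized dimension drop algebras.
\end{thm}

\begin{proof}
The algebra $A$ is amenable, since it is locally approximated by amenable
$C^*$-subalgebras. It has a tracial state: extend tracial states of the
approximating subalgebras to states of $A$, and take a weak* cluster point.

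Let $\cF\subset A_U$ be finite, let $0<\ep<1$ and let
$a\in(A_U)_+\setminus\{0\}$. We may assume that $\ep<d_\tau(a)$ for all
$\tau\in T(A_U)$. Taking real and imaginary parts and perturbing them, we may
also assume that $\cF$ consists of self-adjoint elements of $D\otimes M_m$,
where $U=M_m\otimes U'$ and $D\in\cH$ is a $C^*$-subalgebra of $A$ with
$1_D=1_A$. Apply \ref{Lmain} to $D\otimes M_m\subset A\otimes M_m$, with $U'$
and $\ep/4$ in place of $U$ and $\ep$. We obtain $C$, $\gamma$ and $v$.

The $C^*$-subalgebra $vCv^*\cong C$ belongs to $\cI$ and has unit $p=vv^*$.
For $f\in\cF$,
\begin{gather*}
\|pf-fp\|=\|(1-p)fp\|=\|(1-p)(fv-v\gamma(f))v^*\|<\ep,\\
\|pfp-v\gamma(f)v^*\|=\|p(fv-v\gamma(f))v^*\|<\ep.
\end{gather*}
Moreover, $\tau(1-p)\le\ep/4<d_\tau(a)$ for all $\tau\in T(A_U)$. By
\ref{Lcomp}, $1-p=w^*w$ for some $w\in\overline{aA_U}$, and then $ww^*$ is a
projection in $\overline{aA_Ua}$. Thus $TR(A_U)\le1$.

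For the last statement, let $A=\lim_nA_n$. The images of the $A_n$ in $A$
increase, have dense union and eventually contain $1_A$. They belong to $\cH$
by \ref{NH}.
\end{proof}

\begin{NN}
\emph{Proof of Theorem \ref{MT1}.}
Being inductive limits of separable type I algebras, $A$ and $B$ are separable
and amenable, and they satisfy the UCT (\cite{RS}). By \ref{MT3} and
\ref{Tclass}, $\Ell(A\otimes\cZ)\cong\Ell(B\otimes\cZ)$ implies that
$A\otimes\cZ\cong B\otimes\cZ$. The converse is trivial. The assertions about
$\Ell(A)$ and $\Ell(B)$ now follow from \ref{NEll}. \qed
\end{NN}

\begin{NN}
\emph{Proof of Theorem \ref{MT2}.}
The decomposition rank of a separable subhomogeneous algebra is the maximum,
over $k$, of the dimension of its space of $k$-dimensional irreducible
representations (\cite{W1}). By \ref{NH}, the building blocks of $A$ and $B$
therefore have uniformly bounded decomposition rank, and this bound passes to
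inductive limits (\cite{KW}). A unital separable simple infinite dimensional
$C^*$-algebra of finite decomposition rank is $\cZ$-stable (\cite{W2}). So
$A\cong A\otimes\cZ$ and $B\cong B\otimes\cZ$, and \ref{MT1} applies. \qed
\end{NN}

\begin{rem}\label{Rprov}
In \cite{L}, weak unperforation is mentioned just before Theorem 1.3 rather
than in its statement. It cannot be omitted from the converse in \ref{MT1}.
Let $A$ be one of Villadsen's unital simple AH-algebras for which $K_0(A)$ is
not weakly unperforated (\cite{V}), and put $B=A\otimes\cZ$. Then $B$ is a
limit of generalized dimension drop algebras over spaces $X\times[0,1]$, with
drops on $X\times\{0\}$ and $X\times\{1\}$. We have
$A\otimes\cZ\cong B\otimes\cZ$, but $\Ell(A)\not\cong\Ell(B)$. Similarly,
matrix algebras have to be excluded in \ref{MT2}, since
$\Ell(\mathbb{C})\cong\Ell(\cZ)$.
\end{rem}

\end{document}
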